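\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathbb S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}

\title{Elementary Divisors of Subspace Incidence Matrices in Fixed Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

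\begin{document}

\begin{abstract}
Let $q=p^t$, and consider the inclusion matrix of $r$-dimensional subspaces of $\F_q^n$ in subspaces of codimension $m$. When $r=1$ or $m=1$, its $p$-rank is given by Hamada's formula and its $p$-elementary divisors by a theorem of Chandler, Sin and Xiang.

We show, for all $r$, $m$ and $q$, that the multiplicity of the elementary divisor $p^e$ is a polynomial in $n$ of degree exactly $(trm+e)(p-1)$ once $n\geq r+m+\lfloor e/t\rfloor$. For all primes above an explicit bound we compute its leading coefficient in terms of simple modules for symmetric groups. For even $q$, the leading coefficient of the $2$-rank is given by a hook formula. The results extend to every relation defined by the dimension of the intersection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in finite geometry is to find the Smith normal form of the incidence matrix between the subspaces of two given dimensions in $\F_q^n$, where $q=p^t$. For the inclusion relation, the primes other than $p$ are understood. Frumkin and Yakir found the ranks \cite{FY}, and Chandler found a diagonal form (see \cite{Sin13}).

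Much less is known at $p$. If the smaller subspaces are points of projective space, Hamada computed the $p$-rank \cite{Ham}, and Chandler, Sin and Xiang computed all the elementary divisors \cite{CSX}. Duality gives the case of hyperplanes. For general dimensions, even the $p$-rank is an open problem \cite{Sin13,SS}.

In this paper we fix the dimension $r$ of the first subspace and the codimension $m$ of the second, and let $n$ vary. By duality we may assume throughout that $1\leq r\leq m$.

\begin{definition}
For $0\leq i\leq r$, let $W_i(n)$ be the matrix with rows indexed by the subspaces $R\subset\F_q^n$ of dimension $r$ and columns indexed by the subspaces $S$ of codimension $m$. Its $(R,S)$ entry is $1$ if $\dim(R\cap S)=r-i$, and $0$ otherwise.

For an integer matrix $A$, let $\mult_a(A)$ be the number of invariant factors of $A$ whose $p$-adic valuation is exactly $a$.
\end{definition}

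Thus $W_0(n)$ is the inclusion matrix, $W_r(n)$ is the matrix of skew subspaces, and $\mult_0$ is the $p$-rank. Our first result has no restriction on the parameters.

\begin{theorem}\label{th:poly}
For each $a\geq0$, the number $\mult_aW_i(n)$ is a polynomial in $n$ for $n\gg0$. If $a=t\binom i2+e$ with $e\geq0$, this polynomial has degree exactly
\[
(trm+e)(p-1),
\]
and its leading coefficient $c_e$ does not depend on $i$. For the inclusion matrix, $\mult_eW_0(n)$ equals this polynomial for all $n\geq r+m+\lfloor e/t\rfloor$.
\end{theorem}

Our second result computes $c_e$. Put
\[
N=rm(p-1),\qquad \mu=(p-1)\,(m+r-1,\ m+r-3,\ \dots,\ m-r+1),
\]
so that $\mu$ is a partition of $N$. Let $\Sp^\lambda$ denote a Specht module and $D^\kappa$ a simple module for a symmetric group in characteristic $p$, labelled as in \cite{Jam}. If $|\lambda|<p$, write $[D:\Sp^\lambda]$ for the multiplicity of $\Sp^\lambda$ in the restriction of a module $D$ to $\fS_{|\lambda|}$. In particular, $[D:\Sp^\emptyset]=\dim D$.

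\begin{theorem}\label{th:lead}\hfill
\begin{enumerate}
\item If $p\geq r(m+3)+e$, then
\[
c_e=\sum_{(\lambda^\sigma)}\ \prod_{\sigma\in\Z/t}
\frac{[D^{\mu+p\lambda^{\sigma+1}}:\Sp^{\lambda^\sigma}]}
{(N+p|\lambda^{\sigma+1}|-|\lambda^\sigma|)!}.
\]
The sum is over the $t$-tuples of partitions, each with at most $r$ parts, of total size $e$. In particular, $c_0=(\dim D^\mu/N!)^t$.
\item If $p=2$, then
\[
c_0=\Big(\prod_{b=0}^{r-1}\frac{b!}{(m+b)!}\Big)^t.
\]
\end{enumerate}
\end{theorem}

For example, the inclusion matrix of $3$-spaces in $(n-3)$-spaces over $\F_{2^t}$ has $2$-rank asymptotic to $(n^9/8640)^t$. Part (1) also suggests why Hamada's formula has been hard to extend: any formula for all the $p$-ranks would compute the dimensions of the simple modules $D^\mu$, with any number of rows, for large $p$.

The proof splits off from $W_i(n)$ a finite list of matrices that do not depend on $n$, and identifies the last of them with a trace of Cartier operators. The Cartier operator on $r\times m$ matrices then picks out explicit tilting summands of tensor space for $GL_r$.

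We do not obtain a closed formula for the whole Smith form, or for the $p$-rank at each $n$. The lower coefficients of our polynomials are given only by the finite computation \eqref{eq:exact}. For primes not covered by Theorem \ref{th:lead}, we know $c_e$ only in terms of the rank of the explicit form \eqref{eq:Sigma}.

\section{Preliminaries}

Let $K=\F_q$ and let $k$ be its algebraic closure. Gaussian binomial coefficients are written $\qb uv$.

\subsection{Elementary divisors}
The number $\mult_a(A)$ depends only on $A$ modulo $p^{a+1}$. It is unchanged by invertible row and column operations over $\Z_{(p)}$, and by deleting zero or repeated rows and columns. It is additive on block diagonal matrices. If $A=p^aA'$ with $A'$ integral, it is the rank of $A'$ modulo $p$.

\subsection{The Cartier operator}
Let $E=k^r$, $F=k^m$ and $P=\Sym(E\otimes F)=k[z_{bc}]$. This is the ring of polynomial functions on $r\times m$ matrices. For $x\in E^{\otimes j}$ and $w\in F^{\otimes j}$, let $x\cdot w$ be the image of $x\otimes w$ in $P_j$.

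Define a $k$-linear map $\cC\colon P\to P$ by
\[
\cC(z^\alpha)=\begin{cases}z^\beta&\text{if }\alpha=p\beta+(p-1)\mathbf1,\\0&\text{otherwise,}\end{cases}
\]
where $\mathbf1$ is the all-ones exponent. This is the Cartier operator on top-degree forms, which is independent of coordinates \cite[\S1.3]{BrK}. It therefore gives surjections of $GL(E)\times GL(F)$-modules
\begin{equation}\label{eq:cartier}
\cC\colon P_{N+pb}\longrightarrow P_b^{(1)}\otimes(\det E)^{m(p-1)}\otimes(\det F)^{r(p-1)}.
\end{equation}
Here $U^{(1)}$ is the space $U$, with the action twisted by raising matrix entries to the $p$-th power.

The next lemma is Dwork's trace formula \cite{Dw} modulo $p$. We write $g^{(\sigma)}$ for the matrix obtained by raising the entries of $g$ to the power $p^\sigma$.

\begin{lemma}\label{lem:dwork}
Let $f_\sigma\in P_{j_\sigma}$ for $0\leq\sigma<t$. The sum
$\sum_{g\in\Mat_{r\times m}(K)}\prod_\sigma f_\sigma(g^{(\sigma)})$
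vanishes unless there are integers $e_\sigma\geq0$ with
\begin{equation}\label{eq:degrees}
j_\sigma=N+pe_{\sigma+1}-e_\sigma\qquad(\sigma\in\Z/t).
\end{equation}
These integers are then unique, and the sum is $(-1)^{rm}$ times the trace of $\cC f_{t-1}\cdots\cC f_1\,\cC f_0$ on $P_{e_0}$.
\end{lemma}

\begin{proof}
We may take $f_\sigma=z^{\alpha_\sigma}$. Put $\alpha=\sum p^\sigma\alpha_\sigma$. The sum is $(-1)^{rm}$ if $\alpha=(q-1)(\beta+\mathbf1)$ for an exponent $\beta\geq0$, and is zero otherwise.

The composite operator sends $z^\beta$ to $z^{\beta'}$ if $\alpha+\beta=q\beta'+(q-1)\mathbf1$, and kills $z^\beta$ if there is no such $\beta'$. So it fixes one monomial when the sum is nonzero, and none otherwise. The degrees of that monomial and its intermediate images satisfy \eqref{eq:degrees}. Uniqueness follows from $\sum p^\sigma j_\sigma=(q-1)(rm+e_0)$.
\end{proof}

\subsection{Representations of $GL_r$}
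Let $G=GL(E)$ and let $G_1$ be its Frobenius kernel. Write $T(\kappa)$ for the indecomposable tilting module of highest weight $\kappa$, and $\Sch_\lambda$ for a Schur functor. We use the following standard facts.

\begin{enumerate}
\item[(R1)] For $b<p$, the group algebra $\F_p\fS_b$ is semisimple. There are decompositions, defined over $\F_p$,
\[
E^{\otimes b}=\bigoplus_{\lambda\vdash b}\Sch_\lambda E\otimes\Sp^\lambda,\qquad
F^{\otimes b}=\bigoplus_{\lambda\vdash b}\Sch_\lambda F\otimes(\Sp^\lambda)^*,\qquad
P_b=\bigoplus_{\lambda\vdash b}P_\lambda,
\]
where $P_\lambda=\Sch_\lambda E\otimes\Sch_\lambda F$. The map $x\otimes w\mapsto x\cdot w$ contracts the Specht factors. The nonzero $\Sch_\lambda E$ are simple tilting modules, and $\Sp^\lambda$ is self-dual.

\item[(R2)] If $L,L'$ are simple and $L$ has restricted highest weight, then $L\otimes L'^{(1)}$ is simple \cite[II.3.17]{Jan}.

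\item[(R3)] A finite-dimensional $G$-module is semisimple if all its weights $\gamma$ satisfy $\gamma_b-\gamma_c\leq p-r+1$ for all $b,c$ \cite[II.4.13, II.5.6]{Jan}.

\item[(R4)] Suppose $p\geq2r-2$, and put $Q=T\big((p-1)(r-1,r-3,\dots,1-r)\big)$. There is a $G$-map $\epsilon\colon Q\to k$ that is a projective cover of $G_1$-modules. Moreover,
\[
Q\otimes T(\nu)^{(1)}\otimes{\det}^{m(p-1)}\cong T(\mu+p\nu).
\]
See \cite{Don} and \cite[II.11.11, II.E.9]{Jan}.

\item[(R5)] Let $\kappa$ be a $p$-regular partition of $j$ with at most $r$ parts. The quotient of $\Hom_G(E^{\otimes j},T(\kappa))$ by the subspace of maps that are not split surjections is the simple $\fS_j$-module $D^\kappa$ \cite{Erd,BK}.
\end{enumerate}

\section{Incidence matrices in fixed codimension}

\subsection{General procedure}
Fix $i$ and $a$. Put
\[
h=trm,\qquad e=a-t\tbinom i2,\qquad d=(h+e)(p-1).
\]
In this subsection $e$ may be negative, but $h+e$ is always positive.

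Let $H=\Mat_{m\times r}(K)$, an additive group of order $p^h$. Let $\phi$ be the indicator function of the matrices of rank $i$, extended linearly to the group ring $\Z[H]$. For $g\in\Mat_{r\times m}(K)$ and $y\in H$, put $\langle g,y\rangle=\Tr_{K/\F_p}\tr(gy)$.

We begin with a divisibility estimate, proved by the character sum method of Ax \cite{Ax}. The related estimate of Wan \cite{Wan} plays a similar role in \cite{CSX}.

\begin{lemma}\label{lem:ax}
For $y_1,\dots,y_j\in H$, consider the integer $\phi\big(\prod_{l=1}^j([y_l]-1)\big)$. If $j>d$, it is divisible by $p^{a+1}$. If $j=d$, it is divisible by $p^a$, and its quotient by $p^a$ reduces modulo $p$ to
\[
\varepsilon\sum_{g\in\Mat_{r\times m}(K)}\ \prod_{l=1}^d\langle g,y_l\rangle,
\]
where $\varepsilon\in\F_p^\times$ is independent of the $y_l$.
\end{lemma}

\begin{proof}
M\"obius inversion in the lattice of subspaces of $K^r$ gives
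\[
\phi(y)=\sum_{c=0}^i(-1)^{i-c}q^{\binom{i-c}2}\qb{r-c}{r-i}\
\#\{U\subset\ker y:\dim U=r-c\}.
\]
Let $\zeta$ be a primitive $p$-th root of unity. If $\dim U=r-c$, the indicator function of the subgroup $\{y:y|_U=0\}$ is $p^{-h}q^{mc}\sum\zeta^{\langle g,y\rangle}$, where $g$ runs over the annihilator of this subgroup. For $1\leq c\leq i$ we have $\binom{i-c}2+mc>\binom i2$, because $m\geq i$. The term $c=0$ involves every $g$, and $\qb r{r-i}\equiv1\pmod p$. Hence
\[
\phi(y)=p^{-h}q^{\binom i2}\sum_g v(g)\,\zeta^{\langle g,y\rangle}
\]
for integers $v(g)\equiv(-1)^i\pmod p$.

Work in $\Z_p[\zeta]$ and put $\pi=\zeta-1$. Since $\zeta^b-1\equiv b\pi\pmod{\pi^2}$, our integer equals
\[
p^{-h}q^{\binom i2}\pi^j\,u,\qquad\text{where}\quad
u\equiv(-1)^i\sum_g\prod_l\langle g,y_l\rangle\pmod\pi.
\]
As $\pi^{p-1}$ is a unit times $p$, the number $p^{-h}q^{\binom i2}\pi^d$ is a unit times $p^a$. Both claims follow.
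\end{proof}

Next we replace subspaces by matrices. Let $\Delta(n)$ have rows indexed by $x\in\Mat_{n\times r}(K)$, columns indexed by $\ell\in\Mat_{m\times n}(K)$, and entries $\phi(\ell x)$. An entry depends only on $R=\operatorname{im}x$ and $S=\ker\ell$. The rows and columns indexed by matrices of full rank form $W_i(n)$, up to repetition.

\begin{lemma}\label{lem:reduce}
We have $\mult_a\Delta(n)=\mult_aW_i(n)$ for $n\geq m(d+2)$. If $i=0$, this holds for $n\geq r+m+\lfloor a/t\rfloor$.
\end{lemma}

\begin{proof}
It is enough to show that, modulo $p^{a+1}$, every row is a combination of rows indexed by matrices of full rank, and likewise for the columns of the matrix that remains.

Suppose $n\geq m(d+2)$. Given $x$, choose injective maps $u_1,\dots,u_{d+1}\colon K^r\to K^n$ whose images, together with $\operatorname{im}x$, form a direct sum. The element $[x]\prod_l(1-[u_l])$ is $[x]$ plus a combination of injective maps. Its image under $x'\mapsto\ell x'$ lies in the $(d+1)$-st power of the augmentation ideal of $\Z[H]$. By Lemma \ref{lem:ax}, $\phi$ vanishes on this power modulo $p^{a+1}$. This gives the required row relation. The same argument applied to transposes gives the column relations.

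Now let $i=0$ and $s=n-m\geq r$. Up to repetition, $\Delta(n)$ is the inclusion matrix of subspaces of dimension at most $r$ in subspaces of dimension at least $s$. Suppose $R'\subset S$, with $\dim R'=r-c$. The number of $r$-spaces between them is
\[
\prod_{b=1}^c\frac{1-q^{\dim S-r+b}}{1-q^b}\equiv\prod_{b=1}^c\frac1{1-q^b}\pmod{q^{s-r+1}}.
\]
So the row of $R'$ is congruent to a unit times the sum of the rows of the $r$-spaces containing it.

In the same way, if $\dim S'=s+c$, the number of $s$-spaces between an $r$-space $R\subset S'$ and $S'$ is the unit $\qb{s-r+c}c$. This gives the column relations. Finally, $p^{a+1}$ divides $q^{s-r+1}$ exactly when $\lfloor a/t\rfloor\leq s-r$.
\end{proof}

Let $\Gamma_j$ be the matrix with rows indexed by $j$-tuples $(x_l)$ of nonzero row vectors in $K^r$, columns indexed by $j$-tuples $(\ell_l)$ of nonzero column vectors in $K^m$, and entries
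\[
\phi\Big(\prod_{l=1}^j([\ell_lx_l]-1)\Big).
\]
It does not depend on $n$. The next lemma is the decomposition into cross effects, familiar from generic representation theory \cite{Kuhn}.

\begin{lemma}\label{lem:split}
The matrix $\Delta(n)$ is equivalent over $\Z$ to $\bigoplus_{j=0}^n\Gamma_j^{\oplus\binom nj}$.
\end{lemma}

\begin{proof}
Let $A=\Z[K^r]$ and $B=\Z[K^m]$, and define a bilinear map $A\times B\to\Z[H]$ by $[x]*[\ell]=[\ell x]$. If $x$ has rows $x_l$ and $\ell$ has columns $\ell_l$, then $\ell x=\sum_l\ell_lx_l$. So $\Delta(n)$ is the Gram matrix of the pairing
\[
A^{\otimes n}\times B^{\otimes n}\to\Z,\qquad
(\otimes a_l,\otimes b_l)\mapsto\phi\Big(\prod_l a_l*b_l\Big).
\]
Use the basis of $A$ consisting of $[0]$ and the elements $[x]-[0]$ with $x\neq0$, and similarly for $B$. We have
\[
[0]*[0]=1,\qquad([x]-[0])*([\ell]-[0])=[\ell x]-1,
\]
while the two mixed products vanish. The Gram matrix in these bases has one block for each subset of $\{1,\dots,n\}$. A subset of size $j$ gives the block $\Gamma_j$.
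\end{proof}

Define a bilinear form $\Sigma_d$ on $(K^r)^{\otimes d}\times(K^m)^{\otimes d}$, with tensor products over $\F_p$, by
\begin{equation}\label{eq:Sigma}
\Sigma_d(\otimes x_l,\otimes\ell_l)=\sum_{g\in\Mat_{r\times m}(K)}\ \prod_{l=1}^d\Tr_{K/\F_p}(x_l\,g\,\ell_l).
\end{equation}

\begin{proposition}\label{prop:poly}
In the ranges of Lemma \ref{lem:reduce},
\begin{equation}\label{eq:exact}
\mult_aW_i(n)=\sum_{j=0}^d\mult_a(\Gamma_j)\binom nj.
\end{equation}
Moreover $\mult_a(\Gamma_d)=\rk\Sigma_d$, and this is nonzero if $e\geq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ax}, $\Gamma_j\equiv0\pmod{p^{a+1}}$ for $j>d$. So Lemmas \ref{lem:reduce} and \ref{lem:split} give \eqref{eq:exact}. Lemma \ref{lem:ax} also shows that $p^{-a}\Gamma_d$ reduces to the Gram matrix of $\varepsilon\Sigma_d$ on nonzero pure tensors. These span, so the ranks agree.

The $\F_p$-linear forms $g\mapsto\Tr_{K/\F_p}(xg\ell)$ span the dual of $\Mat_{r\times m}(K)$. Choose a basis $\xi_1,\dots,\xi_h$ among them. If $e\geq0$, the function $\xi_1^{e(p-1)}\prod_b\xi_b^{p-1}$ is a product of $d$ such forms, and its values sum to $(-1)^h$. Hence $\Sigma_d\neq0$.
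\end{proof}

From now on $e\geq0$. We have shown that $c_e=\rk\Sigma_d/d!$.

\subsection{The example of $r=1$}
If $r=1$ and $q=p$, the space $(K^r)^{\otimes d}$ is a line. So $\Sigma_d$ has rank one, and $c_e=1/((m+e)(p-1))!$.

If also $m=1$, $q=2$ and $i=0$, then $\Gamma_0=(1)$ and $\Gamma_j=(\pm2^{j-1})$ for $j\geq1$. Formula \eqref{eq:exact} says that the point--hyperplane matrix has $2$-rank $1+n$, and that $2^e$ has multiplicity $\binom n{e+1}$ for $1\leq e\leq n-2$.

\subsection{Calculations}
Let $\lambda$ and $\nu$ be partitions with at most $r$ parts, each of size less than $p$. Put $N_\nu=N+p|\nu|$ and $j=N_\nu-|\lambda|\geq0$. For $x\in E^{\otimes j}$ and $w\in F^{\otimes j}$, define
\[
\tau_{\lambda\nu}(x,w)\colon P_\lambda\to P_\nu,\qquad
f\mapsto\mathrm{pr}_\nu\,\cC\big((x\cdot w)f\big),
\]
where $\mathrm{pr}_\nu$ is the projection from (R1). Put
\begin{align*}
L^E_{\lambda\nu}&=\Hom\big(\Sch_\lambda E,(\Sch_\nu E)^{(1)}\big)\otimes(\det E)^{m(p-1)},&
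\cE_{\lambda\nu}&=\Hom_{GL(E)}(E^{\otimes j},L^E_{\lambda\nu}),\\
L^F_{\lambda\nu}&=\Hom\big(\Sch_\lambda F,(\Sch_\nu F)^{(1)}\big)\otimes(\det F)^{r(p-1)},&
\cF_{\lambda\nu}&=\Hom_{GL(F)}(F^{\otimes j},L^F_{\lambda\nu}).
\end{align*}
By \eqref{eq:cartier}, $\tau_{\lambda\nu}$ is an element of $\cE_{\lambda\nu}\otimes\cF_{\lambda\nu}$. Let $J_{\lambda\nu}\subset\cE_{\lambda\nu}$ be the smallest subspace with $\tau_{\lambda\nu}\in J_{\lambda\nu}\otimes\cF_{\lambda\nu}$. Its dimension is the rank of this tensor.

Write $J_\nu=J_{\emptyset\nu}$. It is an $\fS_{N_\nu}$-module, since $\tau_{\emptyset\nu}$ is invariant under simultaneous permutation of the factors of $x$ and $w$.

\begin{lemma}\label{lem:restrict}
We have $\dim J_{\lambda\nu}=[J_\nu:\Sp^\lambda]$.
\end{lemma}

\begin{proof}
Let $b=|\lambda|$, and apply (R1) to the last $b$ tensor factors. This gives
\[
\cE_{\emptyset\nu}=\bigoplus_{\kappa\vdash b}\cE_{\kappa\nu}\otimes(\Sp^\kappa)^*,\qquad
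\cF_{\emptyset\nu}=\bigoplus_{\kappa\vdash b}\cF_{\kappa\nu}\otimes\Sp^\kappa.
\]
Here $\cE_{\kappa\nu}=0$ if $\kappa$ has more than $r$ parts. Since multiplication contracts the Specht factors, $\tau_{\emptyset\nu}=\sum_\kappa\tau_{\kappa\nu}\otimes\mathrm{id}_{\Sp^\kappa}$. So $J_\nu=\bigoplus_\kappa J_{\kappa\nu}\otimes(\Sp^\kappa)^*$ as an $\fS_b$-module.
\end{proof}

\begin{proposition}\label{prop:cycle}
If $e<p$, then
\[
c_e=\sum_{(\lambda^\sigma)}\ \prod_{\sigma\in\Z/t}
\frac{[J_{\lambda^{\sigma+1}}:\Sp^{\lambda^\sigma}]}
{(N+p|\lambda^{\sigma+1}|-|\lambda^\sigma|)!},
\]
with the same range of summation as in Theorem \ref{th:lead}.
\end{proposition}

\begin{proof}
Extend scalars from $\F_p$ to $k$. The spaces $K^r$ and $K^m$ become $E^{\oplus t}$ and $F^{\oplus t}$, and the form $\Tr_{K/\F_p}(xg\ell)$ becomes $\sum_\sigma x_\sigma g^{(\sigma)}\ell_\sigma$. So $\Sigma_d$ becomes block diagonal, with one block for each map $\{1,\dots,d\}\to\Z/t$. If the fibres of this map have sizes $j_\sigma$, the block is the form
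\[
(\otimes x_\sigma,\otimes w_\sigma)\mapsto\sum_g\prod_\sigma(x_\sigma\cdot w_\sigma)(g^{(\sigma)})
\qquad\text{on}\qquad
\bigotimes_\sigma E^{\otimes j_\sigma}\times\bigotimes_\sigma F^{\otimes j_\sigma}.
\]
By Lemma \ref{lem:dwork}, it is zero unless \eqref{eq:degrees} holds. In that case $\sum e_\sigma=e$, and the form is, up to sign,
\begin{equation}\label{eq:block}
\sum_{\lambda^\sigma\vdash e_\sigma}
\tr\big(\tau_{\lambda^{t-1}\lambda^0}(x_{t-1},w_{t-1})\cdots\tau_{\lambda^0\lambda^1}(x_0,w_0)\big).
\end{equation}

Define
\[
\iota_E\colon\bigoplus_{\lambda^\sigma\vdash e_\sigma}\ \bigotimes_\sigma\cE_{\lambda^\sigma\lambda^{\sigma+1}}
\longrightarrow\Big(\bigotimes_\sigma E^{\otimes j_\sigma}\Big)^*
\]
by sending $\otimes\psi_\sigma$ to the functional $\otimes x_\sigma\mapsto\tr(\psi_{t-1}(x_{t-1})\cdots\psi_0(x_0))$. Define $\iota_F$ in the same way. Then \eqref{eq:block} is the image of $\sum_{(\lambda^\sigma)}\bigotimes_\sigma\tau_{\lambda^\sigma\lambda^{\sigma+1}}$ under $\iota_E\otimes\iota_F$.

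We claim that $\iota_E$ is injective. The modules $L^E_{\lambda\nu}$ are simple by (R2). They are pairwise nonisomorphic: the parts of $\lambda$ are less than $p$, so the highest weight determines first $\lambda$ and then $\nu$. Hence for each $\sigma$ the natural map
\[
\bigoplus_{\lambda\vdash e_\sigma,\ \nu\vdash e_{\sigma+1}}\cE_{\lambda\nu}\otimes(L^E_{\lambda\nu})^*\longrightarrow(E^{\otimes j_\sigma})^*
\]
is injective. For each tuple $(\lambda^\sigma)$, the trace of the composite is a nonzero element of $\bigotimes_\sigma(L^E_{\lambda^\sigma\lambda^{\sigma+1}})^*$. The map $\iota_E$ first tensors with these elements and then applies the tensor product of the injections above. This proves the claim. The same argument applies to $\iota_F$.

The block therefore has rank $\sum_{(\lambda^\sigma)}\prod_\sigma\dim J_{\lambda^\sigma\lambda^{\sigma+1}}$. It occurs $d!/\prod_\sigma j_\sigma!$ times. Now divide by $d!$ and apply Lemma \ref{lem:restrict}.
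\end{proof}

It remains to identify the modules $J_\nu$.

\subsection{Characteristic two}

\begin{lemma}\label{lem:two}
If $p=2$, then $J_\emptyset$ is the Specht module $\Sp^{(m^r)}$.
\end{lemma}

\begin{proof}
Here $N=rm$. The space $J_\emptyset$ is spanned by the multilinear forms on $E^{\otimes rm}$ that send $x$ to the coefficient of $\prod z_{bc}$ in $x\cdot w$, where $w$ is a tensor product of standard basis vectors of $F$. Such a form is zero unless each basis vector occurs $r$ times in $w$. In that case $w$ divides the $rm$ arguments into $m$ groups of $r$, and the form is the product of their permanents.

In characteristic two these are determinants. The resulting products are exactly the polytabloids of shape $(m^r)$, whose span is the Specht module.
\end{proof}

\subsection{Large characteristic}
Assume that $p\geq r(m+3)+e$ and $|\nu|\leq e$. Put
\[
M=E^{\otimes N_\nu}\otimes{\det}^{-m(p-1)},\qquad U=(\Sch_\nu E)^{(1)},\qquad T=Q\otimes U.
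\]
Then $J_\nu\subset\Hom_G(M,U)$. By (R1) and (R4), $T\otimes\det^{m(p-1)}\cong T(\mu+p\nu)$. Let $I$ be the image of
\begin{equation}\label{eq:I}
\Hom_G(M,T)\longrightarrow\Hom_G(M,U),\qquad f\mapsto(\epsilon\otimes1)f.
\end{equation}
We will show that $I$ is simple and contains $J_\nu$.

\begin{lemma}\label{lem:ss}
The $G$-modules $\Hom_{G_1}(M,Q)$ and $\Hom_{G_1}(Q,M)$ are semisimple.
\end{lemma}

\begin{proof}
Both are Frobenius twists. Two coordinates of a weight of $M$ differ by at most $N_\nu$, and two coordinates of a weight of $Q$ differ by at most $2(r-1)(p-1)$. So after untwisting, every weight satisfies
\[
\gamma_b-\gamma_c\leq rm+e+2r-2\leq p-r+1.
\]
Now apply (R3).
\end{proof}

\begin{lemma}\label{lem:simple}
We have $I\cong D^{\mu+p\nu}$.
\end{lemma}

\begin{proof}
By (R5), it suffices to show that $f\colon M\to T$ is a split surjection if and only if $(\epsilon\otimes1)f\neq0$. One direction is clear.

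Suppose $(\epsilon\otimes1)f\neq0$. This map is onto, since $U$ is simple. Over $G_1$, the map $\epsilon\otimes1\colon T\to U$ is a projective cover. So $f$ is onto, and hence so is
\[
\Hom_{G_1}(Q,M)\longrightarrow\Hom_{G_1}(Q,T).
\]
By Lemma \ref{lem:ss}, the $G$-map $U\to\Hom_{G_1}(Q,T)$ adjoint to the identity of $T$ lifts along this surjection. The lift is adjoint to a $G$-equivariant section of $f$.
\end{proof}

\begin{proposition}\label{prop:simple}
We have $J_\nu=I\cong D^{\mu+p\nu}$.
\end{proposition}

\begin{proof}
The module $J_\nu$ is nonzero, because \eqref{eq:cartier} is onto and $P_\nu\neq0$. By Lemma \ref{lem:simple}, it is enough to show that $J_\nu\subset I$.

Let $M^\circ\subset M^*$ be the image of $\Hom_{G_1}(M,Q)$ under composition with $\epsilon$. Let $X^\circ$ be the set of $r\times m$ matrices over $k$ whose first $r$ columns are independent. We first claim that, for $g\in X^\circ$ and $w\in F^{\otimes N_\nu}$, the functional
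\begin{equation}\label{eq:functional}
x\longmapsto\cC(x\cdot w)(g)
\end{equation}
lies in $M^\circ$.

Let $\mathcal O=P/(z_{bc}^p-g_{bc})$ be the coordinate ring of the fibre of Frobenius over $g$. Since $\cC(z_{bc}^pf)=z_{bc}\,\cC(f)$, the functional $f\mapsto\cC(f)(g)$ descends to $\mathcal O$. The group $G_1$ acts trivially on $P^{(1)}$. So by \eqref{eq:cartier}, the functional \eqref{eq:functional} is a composite of $G_1$-maps
\[
M\longrightarrow\mathcal O\otimes{\det}^{-m(p-1)}\longrightarrow k.
\]
The map $(A\mid B)\mapsto(A,A^{-1}B)$ identifies $X^\circ$ with $GL_r\times\Mat_{r\times(m-r)}$, where $G$ acts simply transitively on the first factor and trivially on the second. Thus the fibre over $g$ is the product of a $G_1$-torsor and a finite scheme with trivial action. It follows that $\mathcal O$ is a sum of copies of $k[G_1]$, and so is projective over $G_1$. The second map above therefore lifts along $\epsilon\colon Q\to k$. This proves the claim.

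The space $J_\nu$ is spanned by the maps
\[
\psi\colon M\to U,\qquad \psi(x)=(1\otimes\eta)\,\mathrm{pr}_\nu\,\cC(x\cdot w),
\]
with $w\in F^{\otimes N_\nu}$ and $\eta\in(\Sch_\nu F)^*$. Since $X^\circ$ is dense, evaluations at its points span the dual of $P_{|\nu|}$. So for each $\xi\in U^*$, the functional $\xi\psi$ is a combination of functionals \eqref{eq:functional}. By the claim, $\psi^*$ maps $U^*$ into $M^\circ$.

By Lemma \ref{lem:ss}, $\psi^*$ lifts to a $G$-map $U^*\to\Hom_{G_1}(M,Q)$. This lift is a $G$-map $M\to Q\otimes U$ whose image under \eqref{eq:I} is $\psi$. Hence $\psi\in I$.
\end{proof}

\subsection{Summary}
Theorem \ref{th:poly} follows from Proposition \ref{prop:poly}, since the form $\Sigma_d$ depends on $e$ but not on $i$. Theorem \ref{th:lead}(1) follows from Propositions \ref{prop:cycle} and \ref{prop:simple}.

For Theorem \ref{th:lead}(2), Proposition \ref{prop:cycle} with $e=0$ gives $c_0=(\dim J_\emptyset/N!)^t$ in every characteristic. When $p=2$, Lemma \ref{lem:two} and the hook length formula give
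\[
\frac{\dim J_\emptyset}{N!}=\prod_{b=0}^{r-1}\frac{b!}{(m+b)!}.
\]
This completes the proofs of both theorems. \qed

\section{Comparison to other results}

\subsection{Comparison to Hamada and Chandler--Sin--Xiang}
Let $\delta_j(n)$ be the coefficient of $z^j$ in $(1+z+\dots+z^{p-1})^n$. In our notation, the theorem of \cite{CSX} says that for $r=1$,
\[
\mult_eW_0(n)=[e=0]+\sum_{(b_\sigma)}\ \prod_{\sigma\in\Z/t}\delta_{pb_{\sigma+1}-b_\sigma}(n).
\]
The sum is over the tuples with $1\leq b_\sigma\leq n-1$ and $\sum_\sigma\max(0,b_\sigma-m)=e$. The case $e=0$ is Hamada's formula.

Since $\delta_j(n)\sim n^j/j!$, the terms of highest degree are those with $b_\sigma=m+e_\sigma$, where $e_\sigma\geq0$ and $\sum e_\sigma=e$. Such a term has leading coefficient $\prod_\sigma1/(N+pe_{\sigma+1}-e_\sigma)!$. This agrees with Theorem \ref{th:lead}(1), because for $r=1$ all the partitions have one row and all the modules are trivial. For general $r$, Hamada's cyclic tuples of integers become cyclic tuples of partitions.

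\subsection{Comparison to results on skew subspaces}
Sin computed the $p$-ranks of the matrices of skew subspaces \cite{Sin04}. Brouwer, Ducey and Sin found all the elementary divisors for skew lines in projective $3$-space \cite{BDS}, which is the case $i=r=m=2$, $n=4$.

For $i=r\geq2$, the $p$-rank corresponds to the negative value $e=-t\binom r2$, where we assert only polynomiality. Our degree and leading coefficient concern the elementary divisors divisible by $q^{\binom r2}$.

\subsection{Comparison to tilting characters}
By (R1) and (R5), the number $[D^{\mu+p\nu}:\Sp^\lambda]$ is the multiplicity of $T(\mu+p\nu)$ as a summand of $E^{\otimes(N_\nu-|\lambda|)}\otimes\Sch_\lambda E$. The coefficients in Theorem \ref{th:lead}(1) are therefore determined by the characters of tilting modules for $GL_r$. Riche and Williamson express these characters through the $p$-canonical basis \cite{RW}.

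Projective $G_1$-modules and tilting modules were used in a related way by Raedschelders, \v Spenko and Van den Bergh \cite{RSV}, to decompose the Frobenius pushforward of the coordinate ring of the Grassmannian of $2$-planes.

\end{document}
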